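# THE NON-LEFSCHETZ LOCUS OF A GENERAL COMPLETE INTERSECTION

Claude

*Autonomous unpublished manuscript*

## Introduction: linear forms which cannot fail.

A linear form $\ell$ in a graded Artinian algebra $A$ is a *Lefschetz element* if all the maps $\ell:A_i\to A_{i+1}$ have maximal rank. The remaining forms make up a determinantal subset $L(A)\subset\mathbf P(A_1)$, the *non-Lefschetz locus*. In characteristic zero a monomial complete intersection has Lefschetz elements, see [10], [11], [9], and therefore so does a general complete intersection. This says only that $L(A)$ is a proper subset. Boij, Migliore, Miró-Roig and Nagel predicted its exact size.

**Conjecture** ([2], Conjecture 4.3). *Let $A$ be a general Artinian complete intersection in $n$ variables, of type $2\le d_1\le\dots\le d_n$, over an algebraically closed field of characteristic zero. If its socle degree is $2m$, then*
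$$\operatorname{codim}L(A)=\min\{\dim A_m-\dim A_{m-1}+1,\ n\},$$
*where the empty set has codimension $n$.*

For odd socle degree the locus is a hypersurface and there is nothing to prove. The conjecture is established in [2] for $n\le4$, and for $d_n$ very large compared with the other degrees. Marangone proved analogous statements on the projective plane, for rank two bundles [6] and for conics [7]. In the present paper I prove the conjecture for every number of variables and all degrees, unless all the equations are quadrics.

**Main Theorem.** *The conjecture holds whenever $d_n\ge3$. In particular, if $n\ge5$ and $3\le d_n<m$, then every non-zero linear form is a Lefschetz element of $A$.*

For the type $(2,\dots,2)$ with $n\ge6$ the result falls short of the conjecture: I show that $L(A)$ is finite, but not that it is empty.

The proof is carried out in characteristic 2, where derivations kill squares. The use of this fact for Lefschetz properties is due to Papadakis and Petrotou [8]. It was applied to complete intersections with algebraically independent coefficients by Adiprasito, Oba, Papadakis and Petrotou [1]. A special linear form imposes up to $n-1$ relations on the coefficients, and the main technical task is to make the argument survive them. This gives finiteness of $L(A)$. The remaining points are removed by making one equation reducible, in the manner of the Castelnuovo–Horace method, and applying Hopf's lemma on bilinear maps without zero divisors.

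Section 1 deals with the points cut out by $n-1$ of the equations. Section 2 contains the non-vanishing statement in characteristic 2. Section 3 derives from it finiteness and some codimension estimates. The degeneration is carried out in Section 4.

## Notation and definitions.

The ground field $\mathbb F$ is algebraically closed. We write $n=N+1\ge3$ and
$$e=\sum_{j\le n}(d_j-1),\qquad e'=\sum_{j\le N}(d_j-1).$$
Let $R=\mathbb F[x_0,\dots,x_N]$ and $A=R/(F_1,\dots,F_n)$, with $\deg F_j=d_j$. We put
$$L_t(A)=\{[\ell]:(A/\ell A)_t\ne0\}.$$
By duality, $[\ell]\in L_t(A)$ if and only if $\ell$ is not injective on $A_{e-t}$. If $e=2m$ then $L(A)=L_{m+1}(A)$. In this case we set
$$k=m+1-d_n,\qquad\text{so that}\qquad e'=2k-1+d_n.$$
By $S$ we denote the polynomial ring in $y_1,\dots,y_N$, over $\mathbb F$ or over an extension of it. We think of $S$ as $R/(\ell)$, and $f_j$ is then the image of $F_j$.

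A *functional of degree $D$* is an element $\xi\in S_D^*$. Forms act on functionals by $(p\xi)(q)=\xi(pq)$. For $\xi\ne0$ the algebra $S/\operatorname{Ann}\xi$ is Gorenstein of socle degree $D$. Its Hilbert function is denoted by $h_\xi$, and we put $h_\xi=0$ for $\xi=0$.

We use the theorems of Macaulay and Gotzmann ([3], Sections 4.2 and 4.3) in the following form. Suppose that the Hilbert function $H$ of $S/I$ satisfies $H(d)\le d$. Then $H(d)\ge H(d+1)\ge\cdots$. If moreover $H(d)=H(d+1)>0$, then the forms of degree $\le d+1$ in $I$ have a common zero over the algebraic closure. The symmetry of $h_\xi$ now gives:

$(*)$ *If $h_\xi(d)=1$ for some $1\le d<\deg\xi$, then $h_\xi(1)=1$, that is, $\xi$ is a multiple of the evaluation at a point.*

## 1. Hyperplanes and points.

Let $F_1,\dots,F_n$ be general and let $\Gamma=V(F_1,\dots,F_N)\subset\mathbf P^N$. By Bertini's theorem $\Gamma$ is reduced and the curve $V(F_1,\dots,F_{N-1})$ is integral. This curve lies in no hyperplane.

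**Lemma 1.1.** *Any $N+1$ or fewer points of $\Gamma$ are linearly independent. On the line through two points of $\Gamma$, the quotients of $F_1$ and $F_2$ by the equation of these two points are coprime.*

**Proof.** Minimal dependent sets of $p\le N+1$ points form a family of dimension $<pN$. Each of them imposes $p$ independent conditions on forms of degree $\ge2$. So a general $\Gamma$ contains none.

The variety of tuples $(P,Q,F_1,\dots,F_N)$, with $P\ne Q$ common zeros of the forms, is irreducible. It has the same dimension as the space of the forms. Coprimality is a non-empty open condition on it, which gives the second claim. ∎

**Definition.** A sequence $f_1,\dots,f_N\in S$ of degrees $d_1,\dots,d_N$ is *admissible* if the scheme $T=V(f_1,\dots,f_N)$ is a reduced, possibly empty, set of independent points which has the coprimality property of Lemma 1.1.

Thus the restriction of $F_1,\dots,F_N$ to any hyperplane $\ell=0$ is admissible. We write $I_T$ for the ideal of $T$, with $I_\emptyset=S$.

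**Proposition 1.2.** *Let $A$ be general.*

(1) *If $t>e'$ and $t>d_n$, then $L_t(A)=\emptyset$.*

(2) *The conjecture holds if $k\le1$.*

**Proof.** Put $Q=R/(F_1,\dots,F_N)$. Then $Q_t=\mathbb F^\Gamma$ for $t\ge e'$. By the Cayley–Bacharach theorem [4], $Q_{e'-1}$ maps onto $\mathbb F^{\Gamma\setminus P}$ for each $P\in\Gamma$. Hence
$$(A/\ell A)_t=\mathbb F^T/F_nS_{t-d_n}$$
if $t>e'$, and also if $t=e'$ and $T\neq\emptyset$. The right side vanishes for $t>d_n$, which proves (1).

For (2) take $t=m+1=e'+1-k$. If $k<0$, then $L(A)$ consists of the hyperplanes through a point of $\Gamma$. If $k=0$, it consists of those through two points; c.f. [2].

If $k=1$, then $[\ell]\in L(A)$ means that $T=\emptyset$ and that $F_n$ vanishes in the $N$-dimensional space $(Q/\ell Q)_{e'-1}$. For general $F_n$ this happens for finitely many $[\ell]$.

The number $\dim A_m-\dim A_{m-1}+1$ equals $1$, $2$ and $N$ in these three cases. It remains to recall that a locus of maximal minors of a linear matrix on $\mathbf P^N$ is non-empty when its expected codimension is $\le N$. ∎

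The next lemma will let us multiply a functional by equations of $T$ without killing it.

**Lemma 1.3.** *Let $f_1,\dots,f_N$ be admissible, with $T\ne\emptyset$. Let $\psi$ be a functional of degree $D>d_N$, killed by all $f_j$, with $I_T\psi\ne0$. Then $I_T\mathfrak a\psi\ne0$ in each of the following cases:*

(i) *$\mathfrak a$ is the ideal of a point of $T$;*

(ii) *$\mathfrak a$ is the ideal of the line through two points of $T$, and $D\ge d_1+d_2-1$;*

(iii) *$\mathfrak a$ is generated by $(I_T)_2$, and $D\ge4$.*

**Proof.** It suffices to show that $(I_T)_D\subset\mathfrak aI_T+(f_1,\dots,f_N)$. Let the points of $T$ be the coordinate points $P_1,P_2,\dots$, the chosen ones coming first. The monomials of $(I_T)_D$ outside $\mathfrak aI_T$ are of two kinds:

- $y_i^{D-1}y_l$, with $l\ne i$ and $P_i\in T\cap V(\mathfrak a)$;
- in case (ii), the monomials in $y_1,y_2$ divisible by $y_1^2y_2^2$.

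In case (ii) write $f_j\equiv y_1y_2g_j \pmod{\mathfrak a}$. Then $y_1y_2f_j\equiv y_1^2y_2^2g_j\pmod{\mathfrak aI_T}$. The coprime binary forms $g_1,g_2$ generate all binary forms of degree $D-4\ge d_1+d_2-5$. This disposes of the second kind.

The forms $y_i^{D-d_j}f_j$ dispose of the first kind, because the differentials of the $f_j$ span the cotangent space at $P_i$. ∎

## 2. Frobenius and derivations.

In this section $K$ is a separably closed field of characteristic 2 and $S=K[y_1,\dots,y_N]$. For a linear function $\psi$ on $S$ define $\psi^{[2]}$ by
$$\psi^{[2]}(y_1\cdots y_N\,y^{2\alpha})=\psi(y^\alpha)^2,$$
and by zero on all other monomials. If $\psi$ has degree $t$, then $\psi^{[2]}$ has degree $2t+N$. This operation underlies the identities of [1].

**Lemma 2.1.** *Let $\psi\ne0$ be a functional.*

(1) *$p^2\psi^{[2]}=(p\psi)^{[2]}$ for all $p\in S$.*

(2) *$\lambda_1\cdots\lambda_i\psi^{[2]}\ne0$ for independent linear forms $\lambda_1,\dots,\lambda_i$.*

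(3) *If forms $g_0,\dots,g_N$ kill $\psi$, then $g_0\cdots g_N\psi^{[2]}=0$.*

**Proof.** Part (1) is immediate, also for inhomogeneous $\psi$. For (2), complete the $\lambda$'s to a basis. Then $\psi^{[2]}(\lambda_1\cdots\lambda_Np^2)=\det(\lambda)\,\psi(p)^2$.

For (3), add a high power of $y_j$ to $g_j$, for $j\ge1$. This changes neither the hypothesis nor the conclusion. Now $S/(g_1,\dots,g_N)$ is a finite dimensional complete intersection, so its dual is a free module with one generator $\omega$. We have $\psi=x\omega$ with $g_0x\in(g_1,\dots,g_N)$. Hence $g_0\cdots g_Nx^2\in(g_1^2,\dots,g_N^2)$, and this ideal kills $\omega^{[2]}$ by (1). ∎

Let $\mathcal D$ be a $K$-linear space of derivations of $K$. It acts on forms and functionals through their coefficients. An object killed by $\mathcal D$ is called *constant*. Every $\psi^{[2]}$ is constant, and the constant scalars form an infinite field.

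**Definition.** The *deficiency* of a sequence of forms $g_1,\dots,g_p$ is the codimension of
$$\{(\partial g_1,\dots,\partial g_p):\partial\in\mathcal D\}\subset\bigoplus_j S_{\deg g_j}.$$

The following exchange is akin to the symmetry of the geometric rank of tensors [5].

**Lemma 2.2.** (1) *Let $g_1,\dots,g_p$ have deficiency $\le c$. Suppose that $g_1\cdots g_p\Psi=0$, where $\Psi$ is a constant functional of degree $\ge\sum\deg g_j$. Put $\xi=g_2\cdots g_p\Psi$. Then $g_2,\dots,g_p$ have deficiency $\le c-h_\xi(\deg g_1)$. In particular, $c=0$ implies $\Psi=0$.*

(2) *Let $\lambda_1,\dots,\lambda_i$ be independent constant linear forms, and let $U\subset S_1$ be a subspace of codimension $\rho<N-i$. Then some $\lambda\in U$, independent of $\lambda_1,\dots,\lambda_i$, becomes constant when $\mathcal D$ is replaced by a subspace of codimension $\le\rho$. This raises deficiencies by at most $\rho$.*

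**Proof.** (1) If $\partial$ kills $g_2,\dots,g_p$, then $(\partial g_1)\xi=0$. So these $\partial g_1$ form a subspace of codimension $\ge h_\xi(\deg g_1)$. This codimension is the difference of the two deficiencies. The last assertion follows by induction on $p$.

(2) Take $\rho+1$ constant linear forms which are independent together with the $\lambda_j$. Some combination of them, with one coefficient equal to 1, lies in $U$. Keep the derivations which kill the other $\rho$ coefficients. ∎

**Lemma 2.3.** *Let $\xi\ne0$ have degree $D\ge d+2\ge4$, and put $M=S/\operatorname{Ann}\xi$. Suppose that $\pi M_1=M_d$ for a product $\pi$ of $d-1$ linear forms. Then $\operatorname{Ann}\xi$ agrees in degrees $<D$ with the ideal of a finite scheme $\Sigma\subset\mathbf P^{N-1}$ of length $h_\xi(d)$.*

**Proof.** We also have $\pi M_i=M_{i+d-1}$ for all $i\ge1$. By duality $\pi$ is injective on $M_1$ and $M_2$. Let $\mu$ be a linear factor of $\pi$. It is injective on $M_1$ and maps $M_d$ onto $M_{d+1}$. Thus
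$$h_\xi(1)\le h_\xi(2)=h_\xi(d+1)\le h_\xi(d)=h_\xi(1),$$
and $\mu M_1=M_2$. Hence $\mu:M_i\to M_{i+1}$ is onto for $i\ge1$. By duality it is bijective for $1\le i\le D-2$.

The operators $\theta_l=\mu^{-1}y_l$ on $M_1$ commute, since $\mu^2$ is injective there. They have the cyclic vector $\mu$. A form $p$ of degree $1\le i<D$ equals $\mu^{i-1}\cdot p(\theta)\mu$ in $M$, so it vanishes in $M$ exactly when $p(\theta)=0$. Take $\Sigma=\operatorname{Spec}K[\theta]$. ∎

We come to the central estimate.

**Proposition 2.4.** *Let $\lambda_1,\dots,\lambda_i$ be independent constant linear forms and put $b=N-i$. Let $f_1,\dots,f_N$ be admissible, of deficiency $\le c\le b$. Let $\psi$ be a functional killed by all $f_j$, with $I_T\psi\ne0$ and $\sigma:=2\deg\psi-i-e'\ge1$. Assume the following:*

- *if $T=\emptyset$, then $\sigma+b-c>d_N$ or $\sigma\ge d_N$;*
- *if $T\ne\emptyset$, then $\sigma+b-c>d_N$ and $2\deg\psi\ge e'+d_N$.*

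*Then the functional $f_1\cdots f_N\lambda_1\cdots\lambda_i\psi^{[2]}$, which has degree $\sigma$, is non-zero.*

**Proof.** Suppose that it vanishes. We remove $f_1,f_2,\dots$ in turn, updating $\mathcal D,\psi,i,b,c,\sigma$. Before step $j$ we have an equation
$$f_j\cdots f_N\,\lambda_1\cdots\lambda_i\,\psi^{[2]}=0$$
in degree $\sigma\ge1$. Here $\psi\neq0$ is killed by $f_1,\dots,f_N$, the $\lambda$'s are constant and independent, and $f_j,\dots,f_N$ have deficiency $\le c\le b=N-i$. After step $N$ this contradicts Lemma 2.1(2).

Put $d=d_j$, $\xi=f_{j+1}\cdots f_N\lambda_1\cdots\lambda_i\psi^{[2]}$, $M=S/\operatorname{Ann}\xi$, $D=\sigma+d$ and $r=h_\xi(d)$. By Lemma 2.2(1), the forms $f_{j+1},\dots,f_N$ have deficiency $\le c-r$. If $\xi=0$, we just drop $f_j$, and $\sigma$ grows by $d$.

Otherwise, let $\pi$ be a product of $d-1$ general constant linear forms and put $w=\dim(M/\pi M)_d$. By duality
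$$\dim(M/\pi M)_{D-1}=\dim\ker(\pi:M_1\to M_d)=h_\xi(1)-r+w.\tag{2.5}$$
If $w\le d$, Macaulay's theorem gives $h_\xi(1)\le r$. So one of the following cases occurs.

**(a)** $h_\xi(1)<r$. By Lemma 2.2(2) we make constant a new linear form which kills $\xi$, and put it in place of $f_j$. Both $b$ and $c$ drop by 1, and $\sigma$ grows by $d-1$.

**(b)** $w>d$. Then $b>d$, so we can add the factors of $\pi$ to the $\lambda$'s. The linear forms killing $\pi\xi$ have codimension $r-w<b-d$, and we make one of them constant. Now $b$ drops by $d$, $c$ drops by $w$, and $\sigma$ is unchanged.

**(c)** $h_\xi(1)=r$ and $c<b$. We proceed as in (a), but $c$ is unchanged.

**(d)** $h_\xi(1)=r$, $w\le d$ and $c=b$.

Dropping $f_j$, (a) and (b) all increase $\sigma+b-c$, while (c) does not decrease it. We will see that it also increases in every step (d) which can be followed by another step (d). Hence in case (d) either $\sigma>d_N$, or else $j=1$, $T=\emptyset$ and $\sigma=d_N$.

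In both situations the forms $f_l^2$ for $l<j$ and $f_l$ for $l\ge j$ have degree $<D$. All of them kill $\xi$. If $w>0$, then by (2.5) and Gotzmann's theorem they have a common zero with $\pi$. This is impossible, as $\pi$ is general and $T$ is finite.

So $w=0$. Lemma 2.3 gives a scheme $\Sigma\subset V(f_1^2,\dots,f_N^2)$ of length $r$. In particular $T\ne\emptyset$, $\sigma\ge3$ and $D\ge5$.

We shall choose a form $\tau$ of degree 1 or 2 with $\tau^2\in I_\Sigma$ and $\tau\psi\ne0$. Then $\tau^2\xi=0$, so we can drop $f_j$ and replace $\psi$ by $\tau\psi$. The difference $b-c$ becomes $r$, and $\sigma$ becomes $\sigma+d-2\deg\tau\ge1$. Only (c) lowers $b-c$, so at least $r$ other steps come before the next step (d).

We will have $2\deg\tau\le r+1$ whenever another step (d) can follow. Therefore the steps before the $j$-th have lowered $\deg\psi$ by at most $(j-1)/2$, and at present
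$$2\deg\psi\ \ge\ 2d_N+N-j-1+\sum_{l<N}(d_l-2).\tag{2.6}$$
Note that every $\tau\in I_T$ satisfies $\tau^2\in I_\Sigma$, because $f_1,\dots,f_N$ generate the ideal of $T$ locally.

If $j+r\ge N$, no further step (d) occurs. By (2.6) we have $\deg\psi\ge2$, and we take any $\tau\in(I_T)_2$ with $\tau\psi\ne0$.

If $j+r<N$, then (2.6) gives
$$2\deg\psi\ge2d_N+r+\sum_{l<N}(d_l-2).$$
So $\deg\psi>d_N$. Moreover $\deg\psi\ge d_1+d_2-1$ if $r=2$, and $\deg\psi\ge4$ if $r\ge3$. For $r\le2$ we take for $\tau$ a linear form vanishing on the support of $\Sigma$. For $r\ge3$ we take $\tau\in(I_T)_2$. By Lemma 1.3 this can be done so that $I_T\tau\psi\ne0$. In both cases $\tau^2\in I_\Sigma$ and $2\deg\tau\le r+1$. Finally, $\sigma+b-c$ grows by $d+r-2\deg\tau\ge1$, as promised. ∎

## 3. Finiteness and codimension estimates.

In this section $\mathbb F$ has characteristic 2. Let $Z$ be an irreducible subvariety of codimension $c$ in a space of tuples of forms. Its generic point is a tuple of deficiency $c$ with respect to all derivations of $\mathbb F(Z)$. The same holds after adjoining indeterminates and passing to the separable closure.

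**Theorem 3.1.** *Let $A$ be general.*

(1) *If $2t\ge e+3$ and $t>d_n$, then $L_t(A)=\emptyset$.*

(2) *If $2t=e+2$ and $t\ge d_n+2$, then $L_t(A)$ is finite. If it is non-empty, then for every Artinian complete intersection $A'=S/(f_1,\dots,f_N)$ of type $(d_1,\dots,d_N)$ the cone*
$$\{g\in S_{d_n}:(A'/gA')_t\ne0\}$$
*has a component of codimension $\le N$.*

**Proof.** If $t=d_n+1$ in (1), then $t>e'$ and Proposition 1.2 applies. So let $t\ge d_n+2$ and $2t\ge e+2$, and suppose that $L_t(A)$ has dimension $p\ge0$.

On an affine chart of the space of hyperplanes, restriction $(F,\ell)\mapsto(f_1,\dots,f_n)$ is a trivial affine bundle. Hence the closed set $\{(S/(f_1,\dots,f_n))_t\ne0\}$ has a component $Z$ of codimension $c=N-p$ whose general point is a hyperplane section of a general $A$.

Adjoin to $\mathbb F(Z)$ the coefficients of $d_n-1$ generic linear forms, with product $\pi$, and let $K$ be the separable closure. Let $f_1,\dots,f_n$ be the generic point of $Z$, and let $\varphi\ne0$ be a functional of degree $t$ killed by these forms. They have no common zero, and $f_1,\dots,f_N$ are admissible. We make three observations.

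- *If $T\ne\emptyset$, then $d_n>d_N$.* Indeed, $V(f_1,\dots,f_{N-1})$ is finite, and for $d_n=d_N$ the component $Z$ is stable under $f_N\mapsto f_N+sf_n$.
- *Every $\psi\ne0$ of degree $\ge t-1$ killed by $f_n$ has $I_T\psi\ne0$.* Indeed, $\deg\psi>d_n$, the points of $T$ are independent, and $f_n$ vanishes at none of them. If $T\ne\emptyset$, such a $\psi$ also has $2\deg\psi\ge e\ge e'+d_N$.
- *If a non-zero linear form kills $\varphi$, then $c\le N-1$.* Indeed, $L_t(A)$ then contains a pencil.

Put $\Theta=f_1\cdots f_N\varphi^{[2]}$ and $r=h_\Theta(d_n)$. The degree of $\Theta$ is $2t-e'\ge d_n+1$. By Lemma 2.1 it is killed by all of $f_1,\dots,f_n$. By Lemma 2.2, $f_1,\dots,f_N$ have deficiency $\le c-r$. Proposition 2.4 gives $\Theta\ne0$, and then $(*)$ gives $r\ge2$.

We claim that $U=\{\lambda\in S_1:\lambda\pi\Theta=0\}$ is zero. For $\lambda\in U$, apply Lemma 2.2(1) to the equation $\pi\lambda^2\Theta=0$, using the derivations over $\mathbb F(Z)$. This gives
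$$f_1\cdots f_N(\lambda\varphi)^{[2]}=\lambda^2\Theta=0 .$$
This equation has degree $\ge d_n-1$, and the deficiency is $\le N-2$. So Proposition 2.4 forces $\lambda\varphi=0$. Lemma 2.1(3) now gives $\lambda\Theta=0$.

The codimension of $U$ is $\le r$. If $U\ne0$, we can therefore make some non-zero $\lambda\in U$ constant, keeping the deficiency of $f_1,\dots,f_N$ at most $c\le N-1$. The equation $\lambda\Theta=0$ has degree $\ge d_n$, and it contradicts Proposition 2.4 with $i=1$. The claim follows.

Consequently $N\le r\le c\le N$. So $p=0$, and $\pi M_1=M_{d_n}$ for $M=S/\operatorname{Ann}\Theta$. If $2t\ge e+3$, Lemma 2.3 gives a common zero of $f_1,\dots,f_n$, which proves (1).

In (2), the forms $f_1,\dots,f_N$ have deficiency zero, so $Z$ dominates the space of such sequences. Its general fiber is a cone of codimension $N$ in $S_{d_n}$. We conclude by semicontinuity of the dimension of the projectivized fibers. ∎

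For deficiency at most 2 there is a simpler argument, which works in lower degrees.

**Lemma 3.2.** *Let $g_1,\dots,g_p$ have degrees $\ge2$ and deficiency $\le c\le2$. Let $\Lambda$ be $1$ or a non-zero constant linear form. Let $\psi\ne0$ be a functional of degree $\ge2$ over $\bar K$ such that $\psi^{[2]}$ is defined over $K$ and constant. Suppose that $g_1\cdots g_p\Lambda\psi^{[2]}=0$ in degree $\ge2$. Then $c\ge1$, and the forms of degree $\le\deg\psi-c+1$ which kill $\psi$ have a common zero.*

**Proof.** Dropping some forms, we may assume that $\xi=g_2\cdots g_p\Lambda\psi^{[2]}\ne0$. Then $r=h_\xi(\deg g_1)$ satisfies $1\le r\le c$. By Macaulay's theorem and symmetry, $h_\xi(1)\le r$ and $h_\xi(2)\le r$. For $\tau\in\operatorname{Ann}\xi$ of degree $\le2$ we have
$$g_2\cdots g_p\Lambda(\tau\psi)^{[2]}=0,$$
with deficiency $\le c-r$.

If $r=c$, then all these $\tau$ kill $\psi$. For $c=1$ this says that $\psi$ is an evaluation. For $c=2$ it says that $\psi$ factors through the restriction to a line, and is killed there by a product of two linear forms. Hence $\psi$, or some $\lambda\psi\ne0$ with $\lambda$ linear, is an evaluation.

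If $r=1$ and $c=2$, then either $\psi$ is an evaluation, or some linear $\lambda\in\operatorname{Ann}\xi$ has $\lambda\psi\ne0$. In the latter case the argument for $c=1$ shows that $\lambda\psi$ is an evaluation. ∎

**Proposition 3.3.** *Let $B$ be a general Artinian complete intersection in $\nu\ge3$ variables, with equations of degrees between $2$ and $d$, and with socle degree $s$. Let $\rho$ be a general form of degree $a\ge0$, and let $i\ge0$. For a form $q$ of degree $v\ge2$, let $\kappa(q)$ be the dimension of the kernel of $\rho q$ on $B_i$.*

(1) *If $s-2i\ge a+v+2\ge5$ and $s-i\ge d+2$, then $\{\kappa\ge1\}$ has codimension $\ge2\nu-1$.*

(2) *If $s-2i=a+v+1$, $s-i\ge d+1$ and $(a,v)\ne(1,2)$, then $\{\kappa\ge j\}$ has codimension $\ge\nu+j-1$ for $j=1,2$. This holds also for $j=3$ if $s-i\ge d+2$.*

**Proof.** Write $B=S/(f_1,\dots,f_\nu)$, where $S$ now has $\nu$ variables.

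(1) By Theorem 3.1(1), every non-zero linear form is injective on $B_i$ and on $B_{i+1}$. For a general form $h$ of degree $v-2$, the product $\rho h$ is injective on $B_{i+2}$. Indeed, at the generic point a kernel element gives a functional $\psi$ of degree $s-i-2$ with $\rho hf_1\cdots f_\nu\psi^{[2]}=0$. This equation has degree $\ge0$ and deficiency zero, so $\psi=0$.

Thus the forms $\mu\mu'h$, with $\mu,\mu'$ linear, make up a projective variety of dimension $2\nu-2$ which misses $\{\kappa\ge1\}$.

(2) By Theorem 3.1(1), every non-zero linear form $\mu$ is injective on $B_i$. Put $c=j-1$, and suppose that $\{\kappa\ge j\}$ has codimension $\le\nu-1+c$. Then it contains a product $\mu h\neq0$ with $[h]$ in any prescribed $\mathbf P^c\subset\mathbf P(S_{v-1})$. For such $h$ the kernel of $\rho h$ on $B_{i+1}$ has dimension $\ge j$.

So this last condition holds on an irreducible $GL_\nu$-stable variety of triples $(f,\rho,h)$ of codimension $\le c$. At most one of $\rho,h$ is linear. If one is, we pass to the slice where it equals $y_1$, which preserves the codimension.

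At a generic point we get independent functionals $\psi_1,\dots,\psi_j$ of degree $s-i-1$, killed by $\rho h$ and by $f_1,\dots,f_\nu$. The functionals
$$\xi_l=f_2\cdots f_\nu\,\rho h\,\psi_l^{[2]}$$
have degree $\deg f_1\ge2$ and satisfy $f_1\xi_l=0$. Let $r$ be the dimension of their span. As in Lemma 2.2(1), the variable forms other than $f_1$ have deficiency $\le c-r$. In particular $r<j$.

Choose a relation $\sum_{l\le r+1}t_l\xi_l=0$ with one coefficient equal to 1, and make the other coefficients constant. The deficiency stays $\le c$. Now Lemma 3.2, applied to $\psi=\sum\sqrt{t_l}\,\psi_l$, gives a common zero of $f_1,\dots,f_\nu$. This is a contradiction. ∎

## 4. Removing the last points.

We stay in characteristic 2 until the end of the next proof. In view of Theorem 3.1(2), it suffices to find one good algebra $A'$.

**Proposition 4.1.** *Let $e=2m$, $N\ge4$, $d_n\ge3$ and $k\ge2$. There is an Artinian complete intersection $A'$ of type $(d_1,\dots,d_N)$ such that the forms of degree $d_n$ which are not injective on $A'_{k-1}$ have codimension $\ge N+1$.*

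**Proof.** Put $a=\min(d_1,k)-1$ and $\gamma=d_1-a$. Either $\gamma=1$, or $k<d_1$. In the latter case $d_n=e'+1-2k$ gives
$$d_n-\gamma\ge d_N+2d_1-4-k\ge d_N.$$
In both cases $d_n-\gamma\ge2$. Take general forms $G,H,f_2,\dots,f_N$, with $\deg G=\gamma$ and $\deg H=a$, and set
$$A'=S/(GH,f_2,\dots,f_N),\qquad B=A'/GA',\qquad C=A'/HA'.$$
Then $B$ and $C$ are general complete intersections in $N$ or $N-1$ variables, of socle degrees $e'-a$ and $e'-\gamma$. Multiplication gives isomorphisms $B\simeq HA'$ and $C\simeq GA'$.

*Step 1: two independent problems.* For $p\in S_{d_n}$ and $q\in S_{d_n-\gamma}$ put
$$\alpha(p)=\dim\ker(Hp:B_{k-1-a}\to B),\qquad \beta(q)=\dim\ker(q:C_{k-1}\to C).$$
We claim the following.

**(I)** The sets $\{\alpha\ge j\}$ and $\{\beta\ge j\}$ have codimension $\ge N-2+j$ for $j=1,2,3$.

**(II)** Outside sets of codimension $\ge N+1$, the form $p$ is injective on $B_{k-1-a}$ and the form $Gq$ is injective on $C_{k-1-\gamma}$.

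Statement (II) is Proposition 3.3(1), since $2(N-1)-1\ge N+1$. Statement (I) is Proposition 3.3(2), except for the set $\{\beta\ge3\}$ when $k=2$ and $d_n=d_N$.

In that case either $N=4$ and $C$ has type $(2,3,d_n)$, or $N=5$ and $C$ has type $(2,2,2,d_n)$. The class of $q$ is a functional on $C_3$, and $\dim C_3\ge5$, respectively $\ge7$. If three independent linear forms kill this functional, then in the first case it is zero. In the second case it is a multiple of the evaluation at one of the finitely many common zeros of the three quadrics. So the codimension is $\ge N+1$ here too.

*Step 2: the degeneration.* Suppose that $Y\subset S_{d_n}$ is an irreducible closed cone of codimension $\le N$ consisting of forms not injective on $A'_{k-1}$. Take the closure of
$$\{(q,p,\epsilon):\epsilon\ne0,\ Gq+\epsilon p\in Y\}.$$
Its fiber over $\epsilon=0$ contains the origin. Let $W$ be a component of this fiber. It has codimension $\le N$ and is stable under scaling $q$ and $p$ separately.

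Every point of $W$ is the limit of an arc along which $(Gq+\epsilon p)u=0$, where $\epsilon\neq0$ and $u\in A'_{k-1}$ has a non-zero limit. Reducing modulo $G$, and also passing to the limit directly, we obtain:

**(A)** For $(q,p)\in W$ there is $0\ne u\in A'_{k-1}$ with $pu=0$ in $B$ and $qu=0$ in $C$.

Suppose that $\beta(q)=0$ at the limit point. Along the arc write $u=Hx+u'$, with $u'$ in a fixed complement of $HA'$. Since $Gq$ is injective on this complement, $u'$ is divisible by $\epsilon$. So $x$ has a non-zero limit. Dividing the equation by $\epsilon$ gives:

**(B)** For $(q,p)\in W$ with $\beta(q)=0$ there are $0\ne x\in B_{k-1-a}$ and $z\in C_{k-1}$ with $Hpx=Gqz$ in $A'$.

Let $\alpha_0,\beta_0$ be the values of $\alpha,\beta$ at a general point of $W$.

*Step 3: the case $\beta_0=0$.* By (B), $\alpha_0>0$. Fix a general $p$ in the projection of $W$. By (I), $\alpha_0\le2$ and the fiber $W_p$ has codimension $\le2-\alpha_0$. By (II), $p$ is injective on $B_{k-1-a}$. Hence $x\mapsto Hpx\in A'$ maps the kernel which defines $\alpha(p)$ isomorphically onto a space $E\subset A'_m$ of dimension $\alpha_0$.

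Since $N-1\ge3$, there is a plane $\Pi\subset\mathbf P(S_{d_n-\gamma})$ on which $\beta=0$. The morphism
$$\Pi\times\mathbf P(C_{k-1})\to\mathbf P(A'_m),\qquad (q,z)\mapsto Gqz,$$
is given by sections of an ample bundle, so it is finite (this is Hopf's lemma). The preimage of $\mathbf P(E)$ thus has dimension $<\alpha_0$. By (B), its projection contains $\Pi\cap\mathbf P(W_p)$, which has dimension $\ge\alpha_0$. This is a contradiction.

*Step 4: the case $\beta_0>0$.* Fix a general $q$ in the projection of $W$. By (I), $\beta_0\le2$ and the fiber $W_q$ has a component $V$ of codimension $\le2-\beta_0$. Put
$$U=\{u\in A'_{k-1}:qu=0\text{ in }C\},\qquad U_0=HB_{k-1-a}.$$
Then $U_0$ has codimension $\beta_0$ in $U$. By (A), some component $X$ of
$$\{([p],[u])\in\mathbf P(V)\times\mathbf P(U):pu=0\text{ in }B\}$$
dominates $\mathbf P(V)$. Let $([p],[u])$ be a general point of $X$. By (I) we have $\alpha(p)=0$, and $\alpha$ vanishes on a general plane $\Pi\subset\mathbf P(S_{d_n})$ through $[p]$.

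The part of $X$ over $\Pi$ has dimension $\ge\beta_0$ at $([p],[u])$. Its image in $\mathbf P(U)$ is closed and misses $\mathbf P(U_0)$, so this image has dimension $<\beta_0$. Hence a whole line of $\Pi$ kills the class $\bar u\in B$. As $\Pi$ is general, the forms of degree $d_n$ which kill $\bar u$ have codimension $\le1$.

If $\bar u\ne0$, it defines a functional of degree $e'-a-k+1=d_n+k-a>d_n$. By $(*)$ the equations of $B$ would have a common zero. So $\bar u=0$, that is, $u=Gz$ with $z\in C_{k-1-\gamma}$. Then $Gqz=0$ in $C$, and (II) gives $z=0$. Thus $u=0$, a contradiction. ∎

**Proof of the Main Theorem.** The conjecture holds for $n\le4$ by [2], and for $k\le1$ by Proposition 1.2. Let $n\ge5$, $d_n\ge3$ and $k\ge2$; the last condition means $d_n<m$.

By duality, $(A'/gA')_{m+1}\ne0$ if and only if $g$ is not injective on $A'_{k-1}$. So Theorem 3.1(2) and Proposition 4.1 show that $L_{m+1}(A)=\emptyset$ for a general $A$ in characteristic 2.

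Consider the affine space over $\mathbf Z$ which parametrizes $(F_1,\dots,F_n)$. The Artinian complete intersections with $L_{m+1}=\emptyset$ form an open subset of it, because $\mathbf P^N_{\mathbf Z}$ is proper. This subset is non-empty, so it contains the generic point. Hence $L(A)=\emptyset$ for a general $A$ in characteristic zero.

Finally, emptiness forces $\dim A_m-\dim A_{m-1}+1\ge n$, so this is the conjectured value. ∎

## Appendix: remarks and questions.

For the type $(2,\dots,2)$ with $n=2m\ge6$, Theorem 3.1(2) applies. Finiteness of $L(A)$ is an open condition over $\mathbf Z$, so it passes to characteristic zero as above. The proof of Proposition 4.1 does not apply: the form $q$ is then linear, and $W$ may lie in $\{q=0\}$.

For each type with $n\ge5$ and $3\le d_n<m$, the proof shows that $L(A)$ is empty in characteristic 2 and in all but finitely many other characteristics. Is it empty in every characteristic?

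The proof is not constructive. Monomial complete intersections with $d_n\ge3$ have a non-Lefschetz hypersurface [2]. Can one write down explicit equations, in any number of variables, for which every non-zero linear form is a Lefschetz element?

## References.

[1] Adiprasito, K. A., Oba, R., Papadakis, S. A., Petrotou, V., Parseval–Rayleigh identities for homogeneous complete intersections, arXiv:2511.05288.

[2] Boij, M., Migliore, J., Miró-Roig, R. M., Nagel, U., The non-Lefschetz locus, J. Algebra **505** (2018), 288–320.

[3] Bruns, W., Herzog, J., *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[4] Eisenbud, D., Green, M., Harris, J., Cayley–Bacharach theorems and conjectures, Bull. Amer. Math. Soc. **33** (1996), 295–324.

[5] Kopparty, S., Moshkovitz, G., Zuiddam, J., Geometric rank of tensors and subrank of matrix multiplication, Discrete Analysis (2023).

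[6] Marangone, E., The non-Lefschetz locus of vector bundles of rank 2 over $\mathbf P^2$, arXiv:2110.02377.

[7] Marangone, E., The non-Lefschetz locus of conics, arXiv:2404.16238.

[8] Papadakis, S. A., Petrotou, V., The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

[9] Reid, L., Roberts, L., Roitman, M., On complete intersections and their Hilbert functions, Canad. Math. Bull. **34** (1991), 525–535.

[10] Stanley, R., Weyl groups, the hard Lefschetz theorem, and the Sperner property, SIAM J. Algebraic Discrete Methods **1** (1980), 168–184.

[11] Watanabe, J., The Dilworth number of Artinian rings and finite posets with rank function, Adv. Stud. Pure Math. **11** (1987), 303–312.
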